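\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\D}{\Delta}
\newcommand{\lm}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\wick}[1]{\mathopen{:}#1\mathclose{:}}

\title{Limit laws for the winding of stationary Gaussian processes}
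\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition on the spectral measure for the winding of a differentiable Gaussian stationary process $f:\R\to\C$ to obey a central limit theorem. We also find the order of growth of the variance for every such process, and describe the limit laws when the condition fails. No decay of correlations is assumed, and the spectral measure may be singular. Most of the results extend to a class of non-differentiable processes. The main tool is a flattening property of the Fourier transform that holds for all non-atomic measures.
\end{abstract}

\section{Introduction}

The winding of a planar random process is the increment $\D(T)$ of its argument over the time interval $[0,T]$. For Brownian motion its study goes back to Spitzer~\cite{Spitzer}. For smooth Gaussian stationary processes it was begun by Le Doussal, Etzioni and Horovitz~\cite{DEH}, and made rigorous by Buckley and Feldheim~\cite{BF}. The latter computed the variance, and proved a central limit theorem (CLT) when the covariance function and its second derivative are square integrable. They posed two problems: to find the behaviour of the winding when these hypotheses fail, and to decide whether a spectral atom always forces the variance to be quadratic.

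This paper answers both. We first extend the variance formula to all processes for which it gives a finite value (Theorem~\ref{thm: var}). We then determine the growth of the variance (Theorem~\ref{thm: growth}). It is quadratic exactly when there is an atom away from the mean frequency. Next we describe the limit laws (Theorem~\ref{thm: laws}), and deduce our main result, a necessary and sufficient condition for the CLT (Theorem~\ref{thm: CLT}).

\subsection{Definitions}
Complex Gaussian variables are always centred and circularly symmetric. Let $f:\R\to\C$ be a Gaussian stationary process (GSP) with continuous covariance function
\[
r(t)=\E[f(t)\ov{f(0)}]=\wh\rho(t)=\int_\R e^{i\lm t}\,d\rho(\lm),\qquad r(0)=1 .
\]
The sign in the exponent is opposite to that in~\cite{BF}. We assume that the \emph{spectral measure} $\rho$ is not a single atom, so that $|r|<1$ outside a discrete set. If $f$ is continuous and does not vanish, its \emph{winding} $\D(T)$ is the increment over $[0,T]$ of a continuous branch of $\arg f$. We write $V(T)=\var\D(T)$.

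Our standing assumption is that $r$ is locally absolutely continuous, is differentiable at $0$, and satisfies
\begin{equation}\label{eq: K}
K(x):=\frac{|r'(x)-r'(0)r(x)|^2}{1-|r(x)|^2}\in L^1_{\rm loc}(\R).
\end{equation}
Since $r(-x)=\ov{r(x)}$, we have $r'(0)=im$ with $m\in\R$. We call $m$ the \emph{mean frequency}, and put
\[
a=\rho(\{m\})\in[0,1).
\]
The standing assumption holds whenever $f$ is differentiable in mean square, that is, whenever
\begin{equation}\label{eq: moment}
\int_\R\lm^2\,d\rho(\lm)<\infty .
\end{equation}
Indeed, in this case $m=\int\lm\,d\rho$ and $r'(x)-imr(x)=i\int(\lm-m)(e^{i\lm x}-r(x))\,d\rho$, so $K\le\int(\lm-m)^2d\rho$ by Cauchy--Schwarz. The hypothesis of~\cite{BF} is slightly stronger than \eqref{eq: moment}.

Our criteria are expressed through the numbers
\[
b_k(T)=\int_{J_k}|\lm-m|\,d\rho(\lm),\qquad J_k=\Big[m+\frac kT,\ m+\frac{k+1}T\Big),\quad k\in\mathbb Z .
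\]
We distinguish three regimes.
\begin{itemize}
\item[(L)] The measure $(\lm-m)\,d\rho(\lm)$ has a density in $L^2(\R)$. Equivalently, $r'-imr\in L^2(\R)$.
\item[(Q)] The measure $\rho$ has an atom at a point other than $m$.
\item[(I)] Neither (L) nor (Q) holds.
\end{itemize}

\subsection{Results}
The standing assumption is in force in all of the statements.

\begin{thm}\label{thm: var}
The process $f$ has a continuous version, which almost surely has no zeroes. For every $T>0$ we have $\E\D(T)=mT$ and
\begin{equation}\label{eq: var}
V(T)=\int_{-T}^T(T-|x|)K(x)\,dx+\frac12\sum_{q\ge1}\frac{1-|r(T)|^{2q}}{q^2}.
\end{equation}
\end{thm}

\begin{rmk}
For continuously differentiable processes, \eqref{eq: var} is a rewriting of \cite[Proposition~4.1]{BF}. A remark there suggests that the formula should survive with one derivative of $r$, and Theorem~\ref{thm: var} confirms this.
\end{rmk}

\begin{thm}\label{thm: growth}
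For all large $T$ we have $V(T)\simeq T^2\sum_k b_k(T)^2$. Moreover, as $T\to\infty$:
\begin{enumerate}
\item In regime {\rm(L)}, $V(T)/T\to\int_\R K\in(0,\infty)$.
\item In regime {\rm(I)}, $V(T)/T\to\infty$, $V(T)/T^2\to0$ and
\begin{equation}\label{eq: asym}
V(T)\sim\frac1{1-a^2}\int_{-T}^T(T-|x|)\,|r'(x)-imr(x)|^2\,dx .
\end{equation}
\item In regime {\rm(Q)}, $V(T)/T^2$ tends to a finite positive limit.
\end{enumerate}
\end{thm}

Replacing $f(t)$ by $e^{-imt}f(t)$ translates $\rho$, subtracts $mT$ from $\D(T)$, and preserves $K$, $a$ and $b_k$. There is therefore no loss in assuming $m=0$. We then write $f=\xi+g$, where $\xi$ is the constant component of $f$. It is complex Gaussian with variance $a$, and is independent of $g$. Put $D_T(x)=\int_0^Te^{ixt}dt$, and let $H_T$ be the self-adjoint operator on $L^2(\R\setminus\{0\},\rho)$ with kernel
\[
\tfrac12(\lm+\lm')\,D_T(\lm-\lm').
\]
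We will see that it is Hilbert--Schmidt. Below, $N$ is a standard real Gaussian and the $E_j$ are exponential variables with mean $1$. They are independent of each other and of $\xi$.

\begin{thm}\label{thm: laws}
Suppose that $m=0$, and let $T\to\infty$.
\begin{enumerate}
\item In regime {\rm(L)}, $\D(T)/\sqrt T\to\sigma(\xi)N$ in distribution, where
\begin{equation}\label{eq: sigma}
\sigma(z)^2=\int_\R\frac{|r'(x)|^2}{d(x)}\exp\Big(-2|z|^2\,\frac{1-\Rea r(x)}{d(x)}\Big)dx,\qquad d=(1-a)^2-|r-a|^2 .
\end{equation}
\item In regime {\rm(I)}, let $Y=\frac1{1-a}\exp\big(-\frac{|\xi|^2}{1-a}\big)$. Then
\[
\E\big[(\D(T)-Y A(T))^2\big]=o(V(T)).
\]
Here $A(T)$ is independent of $\xi$ and is distributed as $\sum_j\alpha_j(E_j-1)$, where the $\alpha_j$ are the eigenvalues of $H_T$. Every subsequential limit law of $\D(T)/\sqrt{V(T)}$ is that of
\begin{equation}\label{eq: laws}
\sqrt{1-a^2}\;Y\Big(\beta_0N+\sum_{j\ge1}\beta_j(E_j-1)\Big)\quad\text{for some real }\beta_j\text{ with }\sum_{j\ge0}\beta_j^2=1 .
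\end{equation}
\item In regime {\rm(Q)}, $\D(T)/T$ converges in $L^2$ to a non-constant random variable $\Omega$. If \eqref{eq: moment} holds, then $\Omega$ is not Gaussian.
\end{enumerate}
\end{thm}

\begin{rmk}
When $f$ is differentiable, $A(T)=\int_0^T\Ima(g'\ov g)\,dt$ is twice the signed area swept out by $g$. So in regime (I) with $a=0$ the winding and this area are asymptotically proportional.
\end{rmk}

\begin{thm}\label{thm: CLT}
Suppose that \eqref{eq: moment} holds, or else that we are not in regime {\rm(Q)}. Then
\[
\frac{\D(T)-\E\D(T)}{\sqrt{V(T)}}\longrightarrow N\quad\text{in distribution, as }T\to\infty,
\]
if and only if
\begin{equation}\label{eq: crit}
\rho(\{m\})=0\qquad\text{and}\qquad\lim_{T\to\infty}\frac{\max_k b_k(T)^2}{\sum_kb_k(T)^2}=0 .
\end{equation}
In particular, if the variance is linear, then the CLT holds if and only if $\rho(\{m\})=0$.
\end{thm}

Section~\ref{sec: discuss} discusses earlier work and examples. Section~\ref{sec: chaos} gives the chaos expansion of the winding and proves Theorem~\ref{thm: var}. Section~\ref{sec: growth} proves the flattening property (Proposition~\ref{prop: flat}) and Theorem~\ref{thm: growth}. Theorems~\ref{thm: laws} and~\ref{thm: CLT} are proved in Sections~\ref{sec: laws} and~\ref{sec: CLT}.

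We write $F\lesssim G$ if $F\le CG$ with a constant $C$ that may depend on $\rho$ and on other fixed parameters, and $F\simeq G$ if also $G\lesssim F$. The notation $F\sim G$ means $F/G\to1$.

\section{Discussion}\label{sec: discuss}

\subsection{Background and motivation}
The CLT of~\cite{BF} requires $r,r''\in L^2$, and is proved by approximation with finitely dependent processes. Aza\"is, Dalmao and Le\'on~\cite{ADL} used the chaos expansion of the number of crossings of a half-line to treat planar processes without circular symmetry, one of whose coordinates may be non-differentiable. For the processes considered here, their CLT again needs $r,r''\in L^2$. Both results thus lie within regime (L) with $a=0$.

Our approach owes much to work on real zeroes, where chaos expansions were introduced by Slud~\cite{Slud}, who also found non-Gaussian limits. Assaf, Buckley and Feldheim~\cite{ABF} showed that, if correlations tend to zero, then a super-linear variance is carried by the second chaos. They also discovered a special frequency at which a small atom does not change the order of the variance. The mean frequency plays that role here. Lachi\`eze-Rey~\cite{LR} gave lower bounds for the variance of real zeroes for general spectral measures. Spectral criteria for other functionals appear in~\cite{MN,Gass}.

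The main difficulty is that, for a singular measure, $|r|$ may return arbitrarily close to $1$. At such times every chaos contributes to $K$. Proposition~\ref{prop: flat} shows that these times are too rare to matter. Flattening estimates with a power gain are known under quantitative non-concentration hypotheses, see for instance~\cite{RS}. We need a qualitative gain for all non-atomic measures, and we have not found this in the literature. One step of our proof adapts the classical argument for Weil's lemma on locally compact groups with a dense cyclic subgroup \cite[Theorem~9.1]{HR}.

Two questions about non-differentiable processes remain open. We do not prove that \eqref{eq: K} is necessary for the winding to have finite variance. Nor do we prove that $\Omega$ is non-Gaussian when \eqref{eq: moment} fails, which is the only reason for the first sentence of Theorem~\ref{thm: CLT}.

\subsection{Examples}
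In each example $m=0$. The CLTs of \cite{BF,ADL} apply to none of them.

\medskip\noindent{\bf Slow decay.} Let $r(t)=(1+t^2)^{-b/2}$ with $0<b\le\frac12$. Then $r\notin L^2$ but $r'\in L^2$. The variance is linear and the CLT holds.

\medskip\noindent{\bf Rough paths.} Let $r(t)=e^{-|t|^\alpha}$ with $1<\alpha<2$. The process is not differentiable, but $K(x)\simeq|x|^{\alpha-2}$ near $0$. The variance is linear and the CLT holds. The endpoint $\alpha=1$ is the Ornstein--Uhlenbeck process, whose winding has a Cauchy limit~\cite{Vak}.

\medskip\noindent{\bf Bessel kernel.} Let $r$ be the Bessel function of the first kind of order $0$, so that $\rho$ is the arcsine law. Then $V(T)\sim\frac2\pi T\log T$ and $\max_kb_k^2\simeq1/T$. The CLT holds.

\medskip\noindent{\bf Oscillating kernel.} Let $r(t)=(1+t^2)^{-b/2}\cos t$ with $0<b<\frac12$. The spectral density is of order $|\lm\mp1|^{b-1}$ near $\pm1$, so $\max_kb_k^2\simeq\sum_kb_k^2\simeq T^{-2b}$. Thus $V(T)\simeq T^{2-2b}$ and the CLT fails.

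\medskip\noindent{\bf Cantor measure.} Let $\rho$ be the middle-thirds Cantor measure on $[-\frac12,\frac12]$, and $\delta=\log2/\log3$. Then $V(T)\simeq T^{2-\delta}$ and $\max_kb_k^2\simeq T^{-2\delta}$. The CLT holds, although $r$ does not tend to zero.

\medskip\noindent{\bf An atom at the mean frequency.} Let $r(t)=a+(1-a)e^{-t^2/2}$ with $0<a<1$. The variance is linear, and the limit law is a non-Gaussian mixture of Gaussians. So an atom need not force quadratic variance, even when $f$ is entire. The converse to \cite[Theorem~4]{BF} holds once the mean frequency is excluded.

\section{Chaos expansion and the variance: Theorem~\ref{thm: var}}\label{sec: chaos}

From now on $m=0$. Thus $K=|r'|^2/(1-|r|^2)$, which is an even function.

\subsection{Preliminaries}
Put $e_t(\lm)=e^{i\lm t}$. We realise the process as $f(t)=Z(e_t)$, where $Z$ is a linear isometry of $L^2(\rho)$ onto a space of complex Gaussian variables. Then $\xi=Z(\ind_{\{0\}})$.

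We use standard facts about Wick products~\cite{Janson}. Consider kernels $k\in L^2(\rho^{\otimes2q})$ that are symmetric in $\lm_1,\dots,\lm_q$ and in $\lm_1',\dots,\lm_q'$. The linear map $I_q$ on such kernels is determined by
\[
I_q\big(\phi^{\otimes q}\otimes\ov\chi^{\otimes q}\big)=\wick{Z(\phi)^q\,\ov{Z(\chi)}^{\,q}} .
\]
It satisfies $\E|I_q(k)|^2=(q!)^2\|k\|^2$, and the ranges for different $q$ are orthogonal. Restricting the kernels to symmetric sets is therefore an orthogonal projection.

We also use Stroock's formula. Let $X$ be a Gaussian vector, and let $F$ be smooth with polynomially bounded derivatives. Then the chaos expansion of $F(X)$ is obtained from the Taylor series of $x\mapsto\E F(X+x)$ at $0$ by replacing each monomial with the corresponding Wick monomial in $X$.

For a finite positive measure $\nu$, define
\[
W_T(\nu)=\iint\Big(\frac{u+v}2\Big)^2|D_T(u-v)|^2\,d\nu(u)\,d\nu(v).
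\]

\begin{lem}\label{lem: W}
If $\wh\nu$ is locally absolutely continuous and $\wh\nu'\in L^2_{\rm loc}$, then
\[
W_T(\nu)=\int_{-T}^T(T-|x|)\,|\wh\nu'(x)|^2dx+\frac{\wh\nu(0)^2-|\wh\nu(T)|^2}2 .
\]
\end{lem}

\begin{proof}
If $\nu$ has a second moment, write $(u+v)^2/4=uv+(u-v)^2/4$. The term $uv$ contributes $\int_0^T\!\int_0^T|\wh\nu'(t-t')|^2dt\,dt'$. The other term is evaluated using $x^2|D_T(x)|^2=2-2\cos Tx$.

In general, take a smooth, even, compactly supported probability density $\eta$ with $\wh\eta\ge0$, and let $d\nu_\ep=\wh\eta(\ep u)\,d\nu$. Since $0\le\wh\eta(\ep u)\le1$ and $\wh\eta(\ep u)\to1$, Fatou's lemma gives $W_T(\nu_\ep)\to W_T(\nu)$. Also $\wh\nu_\ep$ is a mollification of $\wh\nu$, so $\wh\nu_\ep\to\wh\nu$ pointwise and $\wh\nu_\ep'\to\wh\nu'$ in $L^2_{\rm loc}$.
\end{proof}

\begin{lem}\label{lem: path}
Let $\phi_n=(1-\frac1n)^{1/2}\ind_{[-n,n]}$, $h_n(t)=Z(\phi_ne_t)$ and $s_n=1-\E|h_n(0)|^2$. Then $f$ has a continuous version with a.s.\ no zeroes, $h_n\to f$ uniformly on $[0,T]$ in probability, and $s_n\simeq1/n$.
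\end{lem}

\begin{proof}
Let $\omega(t)=\sup_{|x|\le t}|1-r(x)|$. On $[0,t]$ we have $|r'|\le\sqrt{2\omega(t)K}$. Integrating and using Cauchy--Schwarz,
\[
\omega(t)\le2t\int_0^tK=o(t),\qquad t\to0 .
\]
Hence $\E|f(t)-f(0)|^2=o(|t|)$. Kolmogorov's chaining argument gives a continuous version with
\begin{equation}\label{eq: chain}
\E\sup_{[0,\delta]}|f-f(0)|^2=o(\delta),\qquad\delta\to0 .
\end{equation}
The process $w(t)=f(t)-r(t)f(0)$ is independent of $f(0)$, and $\E\sup_{[0,\delta]}|w|^2=o(\delta)$. For small $\delta$, a zero of $f$ in $[0,\delta]$ forces $|f(0)|\le2\sup_{[0,\delta]}|w|$. Since $\Pro(|f(0)|\le y)\le y^2$, this has probability $o(\delta)$. A union bound shows that $f$ a.s.\ has no zeroes.

The increments of $f-h_n$ have smaller variance than those of $f$, so \eqref{eq: chain} holds for $f-h_n$ uniformly in $n$. Its variance tends to $0$, and uniform convergence follows by cutting $[0,T]$ into intervals of length $\delta$. Finally, the usual tail inequality for characteristic functions gives $\rho(|\lm|>n)\le2\omega(2/n)\lesssim1/n$, and $\frac1n\le s_n\le\frac1n+\rho(|\lm|>n)$.
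\end{proof}

For $s>0$ define the smooth bounded functions
\[
\psi_s(z)=\frac{1-e^{-|z|^2/s}}z,\qquad Y_s(z)=\partial_{\ov z}\psi_s(z)=\frac1se^{-|z|^2/s},
\]
and put $\psi_0(z)=1/z$.

\begin{lem}\label{lem: gauss}
Let $(w,w')$ be a complex Gaussian vector with $\E|w|^2=s'$ and $\E[w'\ov w]=i\kappa$. If $s\ge0$ and $s+s'>0$, then
\[
\E\psi_s(z+w)=\psi_{s+s'}(z),\qquad\E[w'\psi_s(z+w)]=i\kappa Y_{s+s'}(z).
\]
If $s>0$, then also $\E Y_s(z+w)=Y_{s+s'}(z)$.
\end{lem}

\begin{proof}
We may assume $s'>0$. The average of $1/(z+w)$ over the circle $|w|=R$ is $1/z$ if $R<|z|$, and $0$ if $R>|z|$. This gives the first identity for $s=0$, and the general case follows by adding independent Gaussians. For the second, $w'-i\kappa w/s'$ is independent of $w$, and differentiating the Gaussian density gives $\E[w\psi_s(z+w)]=s'\partial_{\ov z}\E\psi_s(z+w)$. The third is a convolution of Gaussian densities.
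\end{proof}

\subsection{The expansion}
Write $u=\lm_1+\dots+\lm_q$ and $v=\lm_1'+\dots+\lm_q'$, and define
\[
c_q=\frac{(-1)^{q-1}}{q!},\qquad k_{q,T}=\frac{u+v}{2q}\,D_T(u-v).
\]
Let $\phi$ be real, bounded and compactly supported, and let $h(t)=Z(\phi e_t)$. After symmetrisation, $\wick{h'h^{q-1}\ov h^q}$ at time $t$ has kernel $(iu/q)e^{it(u-v)}\phi^{\otimes2q}$. The kernel of its conjugate has $-iv$ in place of $iu$. Hence
\begin{equation}\label{eq: wick}
\int_0^T\Ima\,\wick{h'h^{q-1}\ov h^q}\,dt=I_q\big(k_{q,T}\,\phi^{\otimes2q}\big).
\end{equation}

\begin{prop}\label{prop: chaos}
We have $\D(T)=\sum_{q\ge1}c_qI_q(k_{q,T})$ in $L^2$. The $q$-th term has variance
\begin{equation}\label{eq: Vq}
\frac{W_T(\rho^{*q})}{q^2}=\int_{-T}^T(T-|x|)\,|r'|^2|r|^{2q-2}dx+\frac{1-|r(T)|^{2q}}{2q^2}.
\end{equation}
\end{prop}

\begin{proof}
Lemma~\ref{lem: W}, applied with $\wh\nu=r^q$, gives \eqref{eq: Vq}. The sum of \eqref{eq: Vq} over $q$ is the right side of \eqref{eq: var}, which is finite by \eqref{eq: K}. So the series converges in $L^2$.

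To identify its sum, take $h=h_n$ and $s=s_n$ from Lemma~\ref{lem: path}, and put $\kappa=\int\lm\phi_n^2\,d\rho$. Define
\[
F(z,z')=\Ima\big(z'\psi_s(z)\big)-\kappa Y_s(z),\qquad M_n=\int_0^TF(h(t),h'(t))\,dt .
\]
Since $\E|h(t)|^2=1-s$ and $\E[h'(t)\ov{h(t)}]=i\kappa$, Lemma~\ref{lem: gauss} gives
\[
\E F(h(t)+z,h'(t)+z')=\Ima\big(z'\psi_1(z)\big)=\sum_{q\ge1}c_q\Ima\big(z'z^{q-1}\ov z^q\big).
\]
By Stroock's formula and \eqref{eq: wick}, $M_n=\sum_qc_qI_q(k_{q,T}\phi_n^{\otimes2q})$. By dominated convergence, $M_n$ tends in $L^2$ to $\sum_qc_qI_q(k_{q,T})$.

On the other hand, on the event $\min_{[0,T]}|h|\ge\delta$ we have
\[
\Big|M_n-\int_0^T\Ima\frac{h'}h\,dt\Big|\le e^{-\delta^2/s}\Big(\frac1\delta\int_0^T|h'|\,dt+\frac{|\kappa|T}s\Big).
\]
The right side tends to $0$ in $L^1$, because $s\simeq1/n$, $|\kappa|\le n$ and $\E|h'|\le n$. By Lemma~\ref{lem: path}, this event has probability close to $1$ when $\delta$ is small and $n$ is large. By the same lemma the winding of $h_n$ tends to that of $f$ in probability. Hence $M_n\to\D(T)$ in probability.
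\end{proof}

Theorem~\ref{thm: var} follows from Lemma~\ref{lem: path} and Proposition~\ref{prop: chaos}.

\section{Flattening and the growth of the variance: Theorem~\ref{thm: growth}}\label{sec: growth}

Put $\Lambda_T(t)=\max(1-|t|/T,0)$. Its Fourier transform is $|D_T|^2/T\ge0$.

\subsection{A flattening property of non-atomic measures}

\begin{prop}\label{prop: flat}
Let $\mu$ be a finite positive measure on $\R$ without atoms. Suppose that $G(T)\to\infty$ and $\int\Lambda_T|\wh\mu|^2\le CG(T)$ for all large $T$. Then, for every $c>0$,
\[
\int_{\{|\wh\mu|\ge c\}}\Lambda_T(t)\,dt=o(G(T)).
\]
\end{prop}

\begin{proof}
Let $\mathcal X=\{\chi\in L^2(\mu):|\chi|\le1\text{ a.e.}\}$, with the weak topology. It is compact and metrisable, so $\mathcal X_0=\mathcal X\setminus\{0\}$ is locally compact and second countable. Since $L^2(\mu)$ is separable, the weak and norm topologies have the same Borel sets. The maps $U_t\chi=e_t\chi$ are homeomorphisms of $\mathcal X_0$ and are isometries for the norm. Define measures $\tau_T$ on $\mathcal X_0$ by
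\[
\int F\,d\tau_T=\frac1{G(T)}\int\Lambda_T(t)F(e_t)\,dt .
\]
Suppose that the proposition fails. Then along some sequence $T\to\infty$ the $\tau_T$-measure of the compact set $\{|\langle\chi,1\rangle|\ge c\}$ is bounded below.

\medskip\noindent\emph{Step 1: a limit measure.} For $\psi\in\mathcal X$, the positivity of $\wh\Lambda_T$ gives
\[
\int\Lambda_T(t)|\langle e_t,\psi\rangle|^2dt=\iint\wh\Lambda_T(\lm-\lm')\,\ov{\psi(\lm)}\psi(\lm')\,d\mu\,d\mu\le\int\Lambda_T|\wh\mu|^2\le CG(T).
\]
So the weak neighbourhood $\{|\langle\chi,\psi\rangle|>\|\psi\|^2/2\}$ of any $\psi\in\mathcal X_0$ has bounded $\tau_T$-measure. Along a subsequence, $\tau_T$ therefore converges vaguely to a measure $\tau$. By our supposition $\tau\ne0$. It has the following properties.
\begin{enumerate}
\item[(a)] $\int|\langle\chi,\psi\rangle|^2d\tau(\chi)\le C$ for every $\psi\in\mathcal X$.
\item[(b)] $\tau$ is invariant under every $U_t$.
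\item[(c)] For $\tau$-a.e.\ $\chi$, the measure $\chi\,d\mu$ is singular with respect to Lebesgue measure.
\end{enumerate}
Property (a) follows from the last display by lower semicontinuity. Property (b) holds because $\int|\Lambda_T(x+t)-\Lambda_T(x)|\,dx\le2|t|$ and $G(T)\to\infty$. For (c), let $E$ be a Lebesgue-null Borel set that carries the singular part of $\mu$, and let $\psi\in\mathcal X$ vanish on $E$. By the Riemann--Lebesgue lemma, $\langle e_t,\psi\rangle\to0$ as $|t|\to\infty$. So for each $\delta>0$ the open set $\{|\langle\chi,\psi\rangle|>\delta\}$ has $\tau_T$-measure $O(1/G(T))$, and is $\tau$-null. Using a countable dense set of such $\psi$, we see that $\tau$-a.e.\ $\chi$ vanishes off $E$.

\medskip\noindent\emph{Step 2: return times are bounded.} By separability there is $\chi_0\in\mathcal X_0$ all of whose norm neighbourhoods have positive $\tau$-measure. Put $\ep=\|\chi_0\|/3$. Let $\mathcal B$ and $\mathcal B^*$ be the open norm balls in $\mathcal X$ about $\chi_0$, of radii $\ep/2$ and $3\ep/2$. On $\mathcal B^*$ we have $|\langle\chi,\chi_0\rangle|\ge\|\chi_0\|^2/2$, so $\tau(\mathcal B^*)<\infty$ by (a). Consider the symmetric set
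\[
\mathcal R=\{t\in\R:\|U_t\chi_0-\chi_0\|<\ep\}.
\]
If $t\in\mathcal R$, then $U_t\mathcal B\subset\mathcal B^*$. If $t-t'\notin\mathcal R$, then $U_t\mathcal B$ and $U_{t'}\mathcal B$ are disjoint. By (b), all of these balls have the same positive measure.

Suppose that $\mathcal R$ is unbounded. By the above, there is a finite maximal family $t_1,\dots,t_n\in\mathcal R\cap[1,\infty)$ with $t_i-t_j\notin\mathcal R$ for $i\ne j$. Let $L=\max_jt_j$. By maximality, for every $t\in\mathcal R\cap[1,\infty)$ there is $j$ with $t-t_j\in\mathcal R$. We may thus descend inside $\mathcal R$, from arbitrarily large elements, in steps of size between $1$ and $L$. So $\mathcal R$ meets every interval $[y,y+L]$ with $y\ge1$.

Let $d\nu=|\chi_0|^2d\mu$. For $t\in\mathcal R$,
\[
\Rea\wh\nu(t)=\|\chi_0\|^2-\tfrac12\|U_t\chi_0-\chi_0\|^2\ge\tfrac12\|\chi_0\|^2 .
\]
As $\wh\nu$ is uniformly continuous, $\liminf_T\frac1T\int_0^T|\wh\nu|^2>0$. This contradicts Wiener's lemma, because $\nu$ has no atoms. Hence $\mathcal R$ is bounded, say $\mathcal R\subset(-\ell,\ell)$.

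\medskip\noindent\emph{Step 3: conclusion.} For each $t$ the sets $U_{t+j\ell}\mathcal B$, $j\in\mathbb Z$, are disjoint. By (a) and (b),
\[
\sum_j\int_{\mathcal B}|\langle U_{t+j\ell}\chi,1\rangle|^2d\tau(\chi)\le C .
\]
Integrating over $t\in[0,\ell]$, we find that $\chi\,d\mu$ has a square-integrable Fourier transform for $\tau$-a.e.\ $\chi\in\mathcal B$. This measure is then absolutely continuous, so $\chi=0$ by (c). But $0\notin\mathcal B$ and $\tau(\mathcal B)>0$, a contradiction.
\end{proof}

\subsection{The second chaos}
Put
\[
B(T)=T\int\Lambda_T|r'|^2 .
\]
Since $r$ is not constant, $B(T)\gtrsim T$ for large $T$. Also $B(T)\le V(T)$. Lemma~\ref{lem: W}, applied to the restriction of $\rho$ to $\R\setminus\{0\}$, gives
\begin{equation}\label{eq: HS}
\|H_T\|_{\HS}^2=B(T)+O(1).
\end{equation}
For $\lm\in J_k$ and $\lm'\in J_l$ we have $|D_T(\lm-\lm')|^2\lesssim T^2/(1+(k-l)^2)$, while $|D_T(\lm-\lm')|\ge T/2$ if $k=l$. Hence, for every positive measure $\nu$,
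\begin{equation}\label{eq: energy}
\iint|D_T(\lm-\lm')|^2d\nu\,d\nu\simeq T^2\sum_k\nu(J_k)^2 .
\end{equation}

\begin{lem}\label{lem: op}
There is an operator $H_T^0$ with $\|H_T-H_T^0\|_{\HS}\le1$ and
\[
\|H_T^0\|_{\HS}^2\simeq T^2\sum_kb_k(T)^2,\qquad\|H_T^0\|_{\op}\simeq T\max_kb_k(T).
\]
In particular, $B(T)\simeq T^2\sum_kb_k(T)^2$ for large $T$.
\end{lem}

\begin{proof}
To define $H_T^0$, replace the factor $(\lm+\lm')/2$ in the kernel of $H_T$ by $\operatorname{sgn}(\lm)\sqrt{\lm\lm'}$ if $\lm\lm'>0$, and by $0$ otherwise. The factor changes by at most $|\lm-\lm'|/2$, and $|D_T(x)|\le2/|x|$. So the kernel changes by at most $1$.

Let $\nu_\pm$ be the restrictions of $|\lm|\,d\rho$ to the two half-lines. Then $H_T^0$ is unitarily equivalent to the direct sum of the operators with kernels $\pm D_T(\lm-\lm')$ on $L^2(\nu_\pm)$. The estimate of the Hilbert--Schmidt norm is thus \eqref{eq: energy}.

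For $\nu=\nu_\pm$, the quadratic form of the kernel $D_T$ is $\int_0^T|\int e^{-i\lm t}\phi\,d\nu|^2dt$. For $\phi=\ind_{J_k}$ it is at least $\cos^2(\frac12)\,T\nu(J_k)^2$, which gives the lower bound for the operator norm. Since $\ind_{[0,T]}\le2\Lambda_{2T}$, the form is at most a constant times
\[
\iint\frac{T\,|\phi(\lm)\phi(\lm')|}{1+T^2(\lm-\lm')^2}\,d\nu\,d\nu\lesssim T\max_k\nu(J_k)\int|\phi|^2d\nu,
\]
by Schur's test. The last claim follows from \eqref{eq: HS} and $B(T)\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm: growth}}
By Theorem~\ref{thm: var},
\begin{equation}\label{eq: VK}
V(T)=T\int\Lambda_TK+O(1),\qquad\text{so that}\qquad V(T)/T\to\int_\R K\in(0,\infty].
\end{equation}
The increments $\D(j+1)-\D(j)$ form a stationary sequence in $L^2$, and $V$ is bounded on $[0,1]$. By the mean ergodic theorem, $\D(T)/T$ converges in $L^2$ to a limit $\Omega$. Since $D_T(x)/T\to\ind_{\{x=0\}}$ pointwise, Proposition~\ref{prop: chaos} identifies it:
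\begin{equation}\label{eq: Omega}
\Omega=\sum_{q\ge1}c_qI_q\Big(\frac uq\,\ind_{\{u=v\}}\Big),\qquad
\lim_{T\to\infty}\frac{V(T)}{T^2}=\var\Omega=\sum_{q\ge1}\frac1{q^2}\sum_{u\in\R}u^2\rho^{*q}(\{u\})^2 .
\end{equation}
This is positive if and only if $\rho$ has a non-zero atom.

\medskip\noindent\emph{Regime {\rm(Q)}.} Here $V(T)\simeq T^2$ by \eqref{eq: Omega}. Also $\max_kb_k(T)\gtrsim1$, so $T^2\lesssim B(T)\le V(T)$ by Lemma~\ref{lem: op}.

\medskip\noindent\emph{Regime {\rm(L)}.} Here $\rho$ is absolutely continuous off the origin, so $r(x)\to a<1$ as $|x|\to\infty$. Thus $K\lesssim|r'|^2$ for large $|x|$, and $K\in L^1(\R)$. By \eqref{eq: VK}, $V(T)\simeq T\simeq B(T)$.

\medskip\noindent\emph{Regime {\rm(I)}.} Here $G(T):=B(T)/T\to\infty$, and $V(T)=o(T^2)$ by \eqref{eq: Omega}. It remains to prove \eqref{eq: asym}. For $y\ge1$, taking a second difference in \eqref{eq: VK} gives
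\[
2\int\Lambda_1(x-y)K(x)\,dx+O(1)=V(y+1)-2V(y)+V(y-1)=2\cov\big(\D(1),\D(y+1)-\D(y)\big).
\]
The right side is at most $2V(1)$. Hence
\begin{equation}\label{eq: unif}
\sup_{y\in\R}\int_y^{y+1}K<\infty .
\end{equation}

Fix $0<c<(1-a)/2$, and let $S=\{x:|r(x)-a|>c\}$. Choose $\eta>0$ with $\rho(0<|\lm|<\eta)<c/2$, and let $\mu$ be the restriction of $\rho$ to $\{|\lm|\ge\eta\}$. Then $\mu$ has no atoms, and $|\wh\mu|>c/2$ on $S$. Since $\mu(J_k)\le b_k(T)/\eta$, \eqref{eq: energy} and Lemma~\ref{lem: op} give $\int\Lambda_T|\wh\mu|^2\lesssim G(T)$. So Proposition~\ref{prop: flat} applies to $\mu$.

Partition $\R$ into intervals of length $\delta\le1$, where $\delta$ is so small that $|\wh\mu|\ge c/4$ on each interval that meets $S$. We apply \eqref{eq: unif} on each such interval. As $\Lambda_T$ has total variation $2$, we get
\[
\int_S\Lambda_T|r'|^2\le\int_S\Lambda_TK\lesssim1+\int_{\{|\wh\mu|\ge c/4\}}\Lambda_T=o(G(T)).
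\]
Off $S$ we have $K=\big((1-a^2)^{-1}+O(c)\big)|r'|^2$, with an implicit constant that depends only on $a$. Therefore
\[
\int\Lambda_TK=\Big(\frac1{1-a^2}+O(c)+o(1)\Big)G(T).
\]
Letting $c\to0$ proves \eqref{eq: asym}.

In all three regimes $V(T)\simeq B(T)$, so Lemma~\ref{lem: op} completes the proof.\qed

\section{Limit laws: Theorem~\ref{thm: laws}}\label{sec: laws}

\subsection{Linear variance}
We use the following form of the Breuer--Major theorem \cite[Lemma~3.1 and Theorem~3.2]{NT}. Let $X$ be a centred, mean-square continuous, stationary Gaussian process in $\R^n$, with $X(0)$ non-degenerate and all covariance functions in $L^2(\R)$. Let $P$ be a real polynomial such that $P(X(0))$ is orthogonal to the chaoses of order $0$ and $1$. Then the variance of $T^{-1/2}\int_0^TP(X(t))\,dt$ converges, and this variable tends in distribution to the centred Gaussian with the limiting variance.

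\medskip\noindent\emph{Approximation.} In regime (L) we have $d\rho=a\,d\delta_0+p\,d\lm$ with $\lm p\in L^2$. Let
\[
S_n=\{0\}\cup\{\lm:|\lm|\le n,\ p(\lm)\le n\},\qquad f_n(t)=Z(\ind_{S_n}e_t)=\xi+g_n(t).
\]
The covariance function $r_n$ of $f_n$ satisfies $r_n\to r$ uniformly and $r_n'\to r'$ in $L^2$. By \eqref{eq: wick},
\[
X_n(T):=\sum_{q\le n}c_qI_q\big(k_{q,T}\ind_{S_n}^{\otimes2q}\big)=\sum_{q\le n}c_q\int_0^T\Ima\,\wick{g_n'f_n^{q-1}\ov f_n^{\,q}}\,dt .
\]
This is an orthogonal projection of $\D(T)$. So Lemma~\ref{lem: W} gives
\[
\ep_n:=\lim_{T\to\infty}\frac{\E(\D(T)-X_n(T))^2}T=\int K-\sum_{q\le n}\int|r_n'|^2|r_n|^{2q-2}.
\]
For each $q$ the last integral tends to $\int|r'|^2|r|^{2q-2}$. By Fatou's lemma, $\ep_n\to0$.

\medskip\noindent\emph{Convergence.} Fix a large $n$ and condition on $\xi$. Wick products factor over independent variables, so the integrand in $X_n(T)$ is a combination of Wick monomials in $(g_n,g_n')$, whose coefficients are polynomials in $\xi,\ov\xi$. Each monomial contains $g_n'$ or its conjugate. Those of degree one integrate to boundary terms that are bounded in $L^2$. The Breuer--Major theorem applies to the rest, because $g_n$ has a bounded, compactly supported spectral density. Hence $X_n(T)/\sqrt T\to\sigma_n(\xi)N$ in distribution, where
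\[
\sigma_n(\xi)^2=\lim_{T\to\infty}\frac{\E[X_n(T)^2\mid\xi]}T .
\]
The functions on the right are polynomials of bounded degree, so this limit also holds in $L^1$.

Let $\Sigma_T=(\E[\D(T)^2\mid\xi]/T)^{1/2}$. By the conditional triangle inequality,
\[
\limsup_{T\to\infty}\E(\Sigma_T-\sigma_n(\xi))^2\le\ep_n .
\]
So $\Sigma_T$ and $\sigma_n(\xi)$ converge in $L^2$ to a common limit $\Sigma$, and $\D(T)/\sqrt T\to\Sigma N$ in distribution. Rotation invariance shows that $\Sigma$ is a function of $|\xi|$.

\medskip\noindent\emph{Identification.} If $a=0$, then $\Sigma^2=\int K=\sigma(0)^2$. Let $a>0$ and $\beta\ge0$, and denote by $\E_\beta$ the expectation with respect to $(1+a\beta)e^{-\beta|\xi|^2}d\Pro$. Under this measure $f$ is again a GSP. The only change is that $\xi$ has variance $a_\beta=a/(1+a\beta)$. After normalising $f$, the kernel \eqref{eq: K} becomes
\[
K_\beta=\frac{|r'|^2}{(1-a+a_\beta)^2-|r-a+a_\beta|^2}=\frac{|r'|^2}{d+2a_\beta(1-\Rea r)}\le\frac a{a_\beta}K .
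\]
By \eqref{eq: VK}, $\E_\beta\Sigma^2=\lim_T\E_\beta[\D(T)^2]/T=\int K_\beta$. Since $\E_\beta e^{-\gamma|\xi|^2}=1/(1+a_\beta\gamma)$, the function \eqref{eq: sigma} also satisfies $\E_\beta\sigma(\xi)^2=\int K_\beta$. By uniqueness of Laplace transforms, $\Sigma=\sigma(\xi)$ a.s. This proves part 1.

\subsection{Intermediate variance}
Let $A(T)=I_1(k_{1,T}\ind_{\{\lm\lm'\ne0\}})$, which is independent of $\xi$. Diagonalising $H_T$ in an orthonormal basis $(\phi_j)$ gives
\[
A(T)=\sum_j\alpha_j\big(|Z(\phi_j)|^2-1\big),
\]
and the $|Z(\phi_j)|^2$ are independent exponential variables with mean $1$.

Restrict each kernel $k_{q,T}$ to the set where exactly one $\lm_i$ and exactly one $\lm_j'$ are non-zero. There are $q^2$ choices of $(i,j)$, so the resulting orthogonal projection of $\D(T)$ is
\[
A(T)\sum_{q\ge1}qc_q\,\wick{|\xi|^{2q-2}}=A(T)\sum_{j\ge0}\frac{(-1)^j}{j!}\,\wick{|\xi|^{2j}}=A(T)\,Y .
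\]
The last equality is Stroock's formula, since $Y=Y_{1-a}(\xi)$ and $\E Y_{1-a}(\xi+z)=e^{-|z|^2}$. A Gaussian integral gives $\E Y^2=1/(1-a^2)$. By \eqref{eq: HS} and \eqref{eq: asym},
\[
\E(\D(T)-YA(T))^2=V(T)-\frac{\|H_T\|_{\HS}^2}{1-a^2}=o(V(T)).
\]

Put $\gamma_j(T)=\alpha_j/\|H_T\|_{\HS}$, listed in order of decreasing modulus, so that $|\gamma_j|\le j^{-1/2}$. We have shown that $\D(T)/\sqrt{V(T)}$ has the same subsequential limit laws as
\begin{equation}\label{eq: model}
\Xi_T=\frac Y{\sqrt{\E Y^2}}\sum_{j\ge1}\gamma_j(T)(E_j-1).
\end{equation}
Pass to a subsequence along which $\gamma_j(T)\to\beta_j$ for each $j\ge1$. If $J(T)\to\infty$ slowly enough, the sum over $j\le J(T)$ tends to $\sum_j\beta_j(E_j-1)$ in $L^2$. By Lyapunov's theorem, the remaining sum tends to a Gaussian of variance $1-\sum_{j\ge1}\beta_j^2$. This gives \eqref{eq: laws}, and proves part 2.

\subsection{Quadratic variance}
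The convergence to a non-constant $\Omega$ was proved in \eqref{eq: Omega}. Assume now \eqref{eq: moment}. Then the paths of $f$ lie in the Sobolev space $H^1_{\rm loc}$, and $\D(T)=\int_0^T\Ima(f'/f)\,dt$. The integrand is in $L^1(\Pro)$ by H\"older's inequality. We show that $\Omega$ is not Gaussian, in two cases.

\medskip\noindent\emph{Case 1: $\rho$ has a continuous part, of mass $s>0$.} We show that the tails of $\Omega$ are too light. Let $h$ be the part of $f$ that corresponds to the atoms. By Fubini's theorem, almost every point of $\{u=v\}$ has all of its coordinates at atoms. So \eqref{eq: Omega} shows that $\Omega$ is a function of $h$. It is therefore the $L^2$ limit of the averages of the identically distributed variables $X_j=\E[\D(j+1)-\D(j)\mid h]$. By Fatou's lemma and convexity,
\begin{equation}\label{eq: jensen}
\E e^{\theta\Omega}\le\E e^{\theta X_0},\qquad\theta\in\R .
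\end{equation}
By Lemma~\ref{lem: gauss}, $\E[f'/f\mid h]=h'\psi_s(h)+i\kappa Y_s(h)$ for a constant $\kappa$. Hence $|X_0|\lesssim1+\Phi_1(h)$, where
\[
\Phi_R(w)=\int_0^1\frac{|w'|}{1+R|w|}\,dt .
\]
Each $\Phi_R$ is continuous on $H^1[0,1]$. As $R\to\infty$, $\Phi_R(w)$ decreases to $0$, because $w'=0$ a.e.\ on $\{w=0\}$. So the closed sets $\mathcal C_R=\{\Phi_R\ge1\}$ decrease to the empty set.

We use the large deviation bound for a centred Gaussian element $h$ of a separable Banach space \cite[Section~3.4]{DS}. It states that there is a function $\mathcal I$ with compact sublevel sets such that
\[
\limsup_{x\to\infty}x^{-2}\log\Pro(h/x\in\mathcal C)\le-\inf_{\mathcal C}\mathcal I\quad\text{for every closed set }\mathcal C .
\]
By compactness, $\inf_{\mathcal C_R}\mathcal I\to\infty$ as $R\to\infty$. For $x\ge R$ we have $\Phi_1(h)=x\Phi_x(h/x)\le x\Phi_R(h/x)$. Hence $x^{-2}\log\Pro(\Phi_1(h)\ge x)\to-\infty$. By \eqref{eq: jensen}, $\log\E e^{\theta\Omega}=o(\theta^2)$ as $\theta\to\infty$, so $\Omega$ is not a non-degenerate Gaussian.

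\medskip\noindent\emph{Case 2: $\rho$ is purely atomic.} We show that $\Omega$ has no bounded density. Translating $\rho$ only adds a constant to $\Omega$. So we may drop the normalisation $m=0$, and assume that $\rho$ has an atom of mass $a_0>0$ at the origin. Write $f=h+w$, where $h=\xi_0+\sum_{j=1}^n\xi_je^{i\lm_jt}$ collects so many atoms that $s:=\E|w(0)|^2\le a_0/30$. For large $y$, the event
\[
\mathcal E_y=\Big\{|\xi_0|\ge2y,\ \ \sum_{j=1}^n|\xi_j|\le y\Big\}
\]
has probability at least $\frac12e^{-4y^2/a_0}$. On it, $\Rea(h\ov{\xi_0})\ge y|\xi_0|$ and $|h'|\lesssim y$ everywhere. If $s=0$, then $\Omega=0$ on $\mathcal E_y$ and we are done. Let $s>0$.

The function $2\cdot\ind_{\{\cos\theta<0\}}-1$ has a bounded primitive, so
\[
\D(T)=2\int_0^T\ind_{\{\Rea(f\ov{\xi_0})<0\}}\Ima\frac{f'}f\,dt+O(1).
\]
On $\mathcal E_y$ the indicator vanishes unless $|w|>y$. We apply Fatou's lemma, and then H\"older's inequality with exponents $6,\frac32,6$, conditionally on $h$. Since $\sup_z\E|z+w(0)|^{-3/2}<\infty$, we obtain on $\mathcal E_y$
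\[
\E\big[|\Omega|\,\big|\,h\big]\le2\sup_t\E\Big[\frac{|h'+w'|}{|h+w|}\ind_{\{|w|>y\}}(t)\,\Big|\,h\Big]\le Cy\,e^{-y^2/(6s)}\le Cy\,e^{-5y^2/a_0}.
\]
By Markov's inequality, $\Pro\big(|\Omega|\le2Cye^{-5y^2/a_0}\big)\ge\frac14e^{-4y^2/a_0}$ for all large $y$. This is impossible for a variable with a bounded density. The proof of Theorem~\ref{thm: laws} is complete.\qed

\section{The central limit theorem: Theorem~\ref{thm: CLT}}\label{sec: CLT}

\noindent\emph{Regime {\rm(Q)}.} By Theorem~\ref{thm: growth} we have $\sum_kb_k^2\lesssim1$, while $\max_kb_k\gtrsim1$. So \eqref{eq: crit} fails. By part 3 of Theorem~\ref{thm: laws}, the CLT fails too.

\medskip\noindent\emph{Regime {\rm(L)}.} Here $\sum_kb_k^2\simeq1/T$, while $b_k^2\le T^{-1}\int_{J_k}\lm^2p^2\,d\lm=o(1/T)$ uniformly in $k$. So \eqref{eq: crit} reduces to $a=0$. By strict convexity of the exponential, the characteristic function $\E e^{-\theta^2\sigma(\xi)^2/2}$ of $\sigma(\xi)N$ equals $e^{-\theta^2\E\sigma(\xi)^2/2}$ only if $\sigma(\xi)$ is a.s.\ constant. The function \eqref{eq: sigma} is strictly decreasing in $|z|$. Hence, by part 1 of Theorem~\ref{thm: laws}, the CLT holds if and only if $a=0$. By Theorem~\ref{thm: growth} this regime is exactly that of linear variance, so the last assertion of the theorem follows as well.

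\medskip\noindent\emph{Regime {\rm(I)}.} The CLT is equivalent to $\Xi_T\to N$, with $\Xi_T$ as in \eqref{eq: model}. These variables are bounded in $L^6$, since $Y$ is bounded and $\sum_j\gamma_j^2=1$. The fourth cumulant of $E_j$ is $6$, so
\[
\E\,\Xi_T^4=\frac{\E Y^4}{(\E Y^2)^2}\Big(3+6\sum_j\gamma_j(T)^4\Big).
\]
If the CLT holds, this tends to $3$. Then $Y$ is constant, which means that $a=0$, and $\max_j|\gamma_j(T)|\to0$. Conversely, these two conditions imply the CLT by Lyapunov's theorem. Finally,
\[
\max_j|\gamma_j(T)|=\frac{\|H_T\|_{\op}}{\|H_T\|_{\HS}},\qquad\text{and}\qquad\|H_T\|_{\HS}\to\infty .
\]
By Lemma~\ref{lem: op}, this ratio tends to $0$ if and only if $\max_kb_k^2/\sum_kb_k^2\to0$.\qed

\begin{thebibliography}{99}
\bibitem{ABF} E.~Assaf, J.~Buckley and N.~Feldheim, \emph{An asymptotic formula for the variance of the number of zeroes of a stationary Gaussian process}, Probab. Theory Related Fields 187 (2023), 999--1036.
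\bibitem{ADL} J.-M.~Aza\"is, F.~Dalmao and J.~R.~Le\'on, \emph{Studying the winding number for stationary Gaussian processes using real variables}, arXiv:2004.10333.
\bibitem{BF} J.~Buckley and N.~Feldheim, \emph{The winding of stationary Gaussian processes}, Probab. Theory Related Fields 172 (2018), 583--614. References are to the version arXiv:1606.08208.
\bibitem{DS} J.-D.~Deuschel and D.~W.~Stroock, \emph{Large Deviations}, Academic Press, 1989.
\bibitem{Gass} L.~Gass, \emph{Spectral criteria for the asymptotics of local functionals of Gaussian fields and their application to nodal volumes and critical points}, arXiv:2501.07356.
\bibitem{HR} E.~Hewitt and K.~A.~Ross, \emph{Abstract Harmonic Analysis I}, Springer, 1963.
\bibitem{Janson} S.~Janson, \emph{Gaussian Hilbert Spaces}, Cambridge University Press, 1997.
\bibitem{LR} R.~Lachi\`eze-Rey, \emph{Variance linearity for real Gaussian zeros}, arXiv:2006.10341.
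\bibitem{DEH} P.~Le Doussal, Y.~Etzioni and B.~Horovitz, \emph{Winding of planar Gaussian processes}, arXiv:0904.0582.
\bibitem{MN} L.~Maini and I.~Nourdin, \emph{Spectral central limit theorem for additive functionals of isotropic and stationary Gaussian fields}, arXiv:2206.14458.
\bibitem{NT} D.~Nualart and A.~Tilva, \emph{Continuous Breuer--Major theorem for vector valued fields}, Stoch. Anal. Appl. 38 (2020); arXiv:1901.02317.
\bibitem{RS} E.~Rossi and P.~Shmerkin, \emph{On measures that improve $L^q$ dimension under convolution}, Rev. Mat. Iberoam. 36 (2020).
\bibitem{Slud} E.~Slud, \emph{MWI representation of the number of curve-crossings by a differentiable Gaussian process, with applications}, Ann. Probab. 22 (1994), 1355--1380.
\bibitem{Spitzer} F.~Spitzer, \emph{Some theorems concerning 2-dimensional Brownian motion}, Trans. Amer. Math. Soc. 87 (1958), 187--197.
\bibitem{Vak} S.~Vakeroudis, \emph{On the windings of complex-valued Ornstein--Uhlenbeck processes driven by a Brownian motion and by a stable process}, Stochastics 87 (2015); arXiv:1209.4027.
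\end{thebibliography}

\end{document}
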